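\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Levy}{\mathcal{L}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of continuous dependence for integro-PDEs]
{A short proof of the continuous dependence estimates for nonlinear
fractional convection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Alibaud, Cifani and Jakobsen estimated how entropy solutions of degenerate
convection-diffusion equations with L\'evy diffusion depend on the
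nonlinearities and on the L\'evy measure. We obtain both of their
estimates, with the same constants, from one short computation. The jumps of
the two solutions are coupled on each level set, and the space variables are
integrated out. What remains is Taylor's formula for a mollified Lipschitz
function on $\R^d$. The argument lets all the data vary at once, and it also
gives a constant independent of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

We study entropy solutions of the initial value problem
\begin{equation}\label{eq:u}
\begin{cases}
\partial_t u+\Div f(u)=\Levy^\mu[A(u)] &\text{in } Q_T:=\R^d\times(0,T),\\
u(\cdot,0)=u_0 &\text{in } \R^d,
\end{cases}
\end{equation}
in which the diffusion acts in space through the operator
\begin{equation}\label{eq:levy}
\Levy^\mu[\phi](x):=\int_{\R^d\setminus\{0\}}
\big(\phi(x+z)-\phi(x)-z\cdot D\phi(x)\,\one_{|z|\le1}\big)\,\dif\mu(z).
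\end{equation}
Our standing hypotheses on $(f,A,u_0,\mu)$ are those of \cite{ACJ12}:
\begin{align}
&f\in W^{1,\infty}(\R,\R^d),\quad f(0)=0,\label{as:f}\\
&A\in W^{1,\infty}(\R),\quad A'\ge0,\quad A(0)=0,\label{as:A}\\
&u_0\in L^1(\R^d)\cap L^\infty(\R^d)\cap BV(\R^d),\label{as:u0}\\
&\mu\ge0\text{ is a Radon measure on }\R^d\setminus\{0\},\quad
\textstyle\int|z|^2\wedge1\,\dif\mu(z)<\infty.\label{as:mu}
\end{align}
A measure satisfying \eqref{as:mu} is called a L\'evy measure. It need not be
symmetric or have a density, and $A'$ may vanish on any set.

For $\mu=0$, \eqref{eq:u} is a scalar conservation law. Uniqueness is then due
to Kruzhkov \cite{Kru70}, and the basic method for error estimates to
Kuznetsov \cite{Kuz76}. The measure $|z|^{-d-\alpha}\dif z$, $0<\alpha<2$,
gives a multiple of the fractional Laplacian; for linear $A$ the entropy
theory of this case is in \cite{Ali07}. Well-posedness of the general problem
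was proved by Cifani and Jakobsen \cite{CJ11}.

Continuous dependence estimates compare $u$ with the solution $v$ of
\begin{equation}\label{eq:v}
\begin{cases}
\partial_t v+\Div g(v)=\Levy^\nu[B(v)] &\text{in } Q_T,\\
v(\cdot,0)=v_0 &\text{in } \R^d,
\end{cases}
\end{equation}
where $(g,B,v_0,\nu)$ is a second set of data of the same kind. Such estimates
go back to \cite{CG99,CK06} for local degenerate diffusions, to \cite{JK05} for
viscosity solutions of integro-PDEs, and to \cite{KU11} for conservation laws
with linear symmetric L\'evy diffusion. For \eqref{eq:u} itself they are
Theorems~3.3 and~3.4 of Alibaud, Cifani and Jakobsen \cite{ACJ12}, which treat
the cases $\mu=\nu$ and $A=B$. We know of no other proof in this generality.
The same authors later found sharper estimates for the fractional Laplacian
\cite{ACJ14}. Kinetic theories were developed in \cite{WDL18} for linear
diffusion of order $\alpha<1$, and in \cite{AAO20} for symmetric $\mu$.

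Our aim is a short proof of the two theorems of \cite{ACJ12}. At a given level
$\xi\in\R$, the two equations have the jump intensities $A'(\xi)\mu$ and
$B'(\xi)\nu$. We let the sets $\{u>\xi\}$ and $\{v>\xi\}$ jump together at the
smaller of these intensities. Joint jumps do not change the distance between
the sets, so only the difference $A'(\xi)\mu-B'(\xi)\nu$ is left, and it acts
by shifting one set against the other. The distance is a Lipschitz function of
the shift, and this is the only regularity we need. The outcome is
Theorem~\ref{th:main}, which contains both theorems of \cite{ACJ12}.

The tools have earlier sources. We double the variables as in
\cite{Kru70,Kuz76}. Linearization by level sets comes from the kinetic
formulation \cite{LPT94}, and it was used for continuous dependence in
\cite{CK06} and, closest to our setting, in \cite{ACJ14}. The coupling is the
basic coupling of jump processes \cite{Lig85}. It underlies the splittings by
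sign in \cite{JK05,ACJ12}, and couplings of L\'evy measures appear explicitly
in the viscosity theory \cite{GMS19,CLLT24}. The final choice of mollifier is
taken from \cite{ACJ12}. Our contribution is to combine these tools so that
most of the original argument becomes unnecessary.

Section~\ref{sec:entropy} recalls the entropy formulation, and
Section~\ref{sec:main} states the estimates and compares the two proofs. The
whole proof consists of the two elementary lemmas of Section~\ref{sec:aux} and
the four steps of Section~\ref{sec:proof-main}. The Kuznetsov type lemma of
\cite{ACJ12} is not used; for completeness it is proved in
Appendix~\ref{app}.

\subsection*{Notation}
We write $\wedge$ and $\vee$ for minimum and maximum, $^\pm$ for positive and
negative parts, and $|\sigma|=\sigma^++\sigma^-$ for measures. We set
$\sgn0=0$. The norms of $L^1(\R^d)$ and $L^\infty(\R)$ are $\|\cdot\|_1$ and
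$\|\cdot\|_\infty$, and $|w|_{BV}$ is the total variation of $Dw$ for the
Euclidean norm. Integrals in $z$ omit the origin, and $\iint$ is taken over
$(x,y)\in\R^{2d}$. All functions are Borel representatives. Numbered
references to \cite{ACJ12} follow its arXiv version.

\section{Entropy formulation and well-posedness}\label{sec:entropy}

For $\eta>0$, let $\Levy^\mu_\eta$ be the operator \eqref{eq:levy} with the
integral restricted to $|z|\le\eta$, and put
\[
\Levy^{\mu,\eta}[\phi](x):=\int_{|z|>\eta}\big(\phi(x+z)-\phi(x)\big)\,\dif\mu(z),
\qquad
b^\mu_\eta:=-\int_{\eta<|z|\le1}z\,\dif\mu(z).
\]
Let $\mu^*$ be the image of $\mu$ under $z\mapsto-z$, and let
$q_f(p,k):=\sgn(p-k)(f(p)-f(k))$. For a constant $k$ and a test function
$\phi$, define
\begin{multline*}
\mathcal I_\eta(u,k,\phi):=\int_{Q_T}\Big\{|u-k|\,\partial_t\phi
+\big(q_f(u,k)+b^{\mu^*}_\eta|A(u)-A(k)|\big)\cdot D\phi\\
+|A(u)-A(k)|\,\Levy^{\mu^*}_\eta[\phi]
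+\sgn(u-k)\,\Levy^{\mu,\eta}[A(u)]\,\phi\Big\}\,\dif x\,\dif t.
\end{multline*}

\begin{definition}[Entropy solutions \cite{CJ11,ACJ12}]
An entropy solution of \eqref{eq:u} is a function
$u\in L^\infty(Q_T)\cap C([0,T];L^1)$ such that
\begin{equation}\label{eq:entropy}
\mathcal I_\eta(u,k,\phi)\ge\int_{\R^d}|u(x,T)-k|\,\phi(x,T)\,\dif x
-\int_{\R^d}|u_0(x)-k|\,\phi(x,0)\,\dif x
\end{equation}
whenever $k\in\R$, $\eta>0$ and $0\le\phi\in C_c^\infty(\R^{d+1})$.
\end{definition}

As in \cite{ACJ12}, we take the following result as known.

\begin{theorem}[Well-posedness \cite{CJ11}]\label{th:wp}
Under \eqref{as:f}--\eqref{as:mu}, problem \eqref{eq:u} has exactly one
entropy solution $u$. It satisfies $u(0)=u_0$ and $|u(t)|_{BV}\le|u_0|_{BV}$.
If $\tilde u$ solves the same equation with initial value $\tilde u_0$, then
$\|u(t)-\tilde u(t)\|_1\le\|u_0-\tilde u_0\|_1$ for all $t\in[0,T]$.
\end{theorem}

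Translates of solutions are solutions, so for all $t\in[0,T]$ and $z\in\R^d$,
\begin{equation}\label{eq:apriori}
|u(t)|_{BV}\le|u_0|_{BV},\qquad
\|u(\cdot+z,t)-u(\cdot,t)\|_1\le\|u_0(\cdot+z)-u_0\|_1.
\end{equation}
These are the only a priori estimates that we use.

\section{Main results}\label{sec:main}

In this section $u$ and $v$ are the entropy solutions of \eqref{eq:u} and
\eqref{eq:v}, both data sets satisfy \eqref{as:f}--\eqref{as:mu}, and
$c_d:=\frac{4d^2}{d+1}$. For a.e.\ $\xi\in\R$ and all $r>0$ we set
\begin{align*}
\sigma_\xi&:=A'(\xi)\,\mu-B'(\xi)\,\nu,\\
\beta_r(\xi)&:=f'(\xi)-g'(\xi)
+\int z\,\big(\one_{|z|\le1}-\one_{|z|\le r}\big)\,\dif\sigma_\xi(z).
\end{align*}

\begin{theorem}[Continuous dependence on all the data]\label{th:main}
Let $\Lambda$ be a L\'evy measure with $|\sigma_\xi|\le\Lambda$ for a.e.\
$\xi$. Then for all $T,r>0$,
\begin{equation}\label{eq:main}
\begin{split}
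\|u-v\|_{C([0,T];L^1)}\le{}&\|u_0-v_0\|_1+T\,|u_0|_{BV}\,\|\beta_r\|_\infty\\
&+|u_0|_{BV}\sqrt{c_d\,T\int_{|z|\le r}|z|^2\,\dif\Lambda(z)}\\
&+T\int_{|z|>r}\|u_0(\cdot+z)-u_0\|_1\,\dif\Lambda(z).
\end{split}
\end{equation}
\end{theorem}

One admissible choice is always
$\Lambda=\|A'-B'\|_\infty\,\mu+\|B'\|_\infty\,|\mu-\nu|$. The next two
statements are Theorems~3.3 and~3.4 of \cite{ACJ12}.

\begin{corollary}[Dependence on the nonlinearities]\label{cor:nl}
If $\mu=\nu$, then for all $T,r>0$,
\begin{align*}
\|u-v\|_{C([0,T];L^1)}\le{}&\|u_0-v_0\|_1+T\,|u_0|_{BV}\,\|f'-g'\|_\infty\\
&+|u_0|_{BV}\sqrt{c_d\,T\,\|A'-B'\|_\infty\int_{|z|\le r}|z|^2\,\dif\mu(z)}\\
&+T\,|u_0|_{BV}\,\|A'-B'\|_\infty
\bigg|\int_{r\wedge1<|z|\le r\vee1}z\,\dif\mu(z)\bigg|\\
&+T\,\|A'-B'\|_\infty\int_{|z|>r}\|u_0(\cdot+z)-u_0\|_1\,\dif\mu(z).
\end{align*}
\end{corollary}

\begin{corollary}[Dependence on the L\'evy measure]\label{cor:levy}
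If $A=B$, then for all $T,r>0$,
\begin{align*}
\|u-v\|_{C([0,T];L^1)}\le{}&\|u_0-v_0\|_1+T\,|u_0|_{BV}\,\|f'-g'\|_\infty\\
&+|u_0|_{BV}\sqrt{c_d\,T\,\|A'\|_\infty\int_{|z|\le r}|z|^2\,\dif|\mu-\nu|(z)}\\
&+T\,|u_0|_{BV}\,\|A'\|_\infty
\bigg|\int_{r\wedge1<|z|\le r\vee1}z\,\dif(\mu-\nu)(z)\bigg|\\
&+T\,\|A'\|_\infty\int_{|z|>r}\|u_0(\cdot+z)-u_0\|_1\,\dif|\mu-\nu|(z).
\end{align*}
\end{corollary}

\begin{remark}\label{rem:const}
In all three statements $c_d$ can be replaced by $8/\pi$, which is smaller for
every $d\ge2$. This is shown in Section~\ref{sec:const}.
\end{remark}

\subsection*{Further discussion}
Like ours, the proof in \cite{ACJ12} doubles the variables, discards the
diffusion common to both equations, and optimizes a mollifier. The savings are
the following.
\begin{enumerate}
\item In \cite{ACJ12} the nonlinearities are decomposed into monotone pieces
(Lemma~5.1 there). Two different Kato inequalities (Lemmas~4.3 and~4.4 there)
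are then applied to each piece, in an order that depends on its sign. All of
this is replaced by one inequality between real numbers,
Lemma~\ref{lem:coupling}.
\item That argument is run a second time in \cite{ACJ12}, with the measures
decomposed instead. Here a single pass suffices, since only $\sigma_\xi$
enters.
\item The error terms are bounded in \cite{ACJ12} by integrating by parts
against compositions of Lipschitz and $BV$ functions (Appendix~A there), and
the flux term is quoted from the literature. Here they are all terms in the
Taylor expansion of one function, and are bounded by Lemma~\ref{lem:W}.
\item We bound the time derivative of the doubled distance by a constant. Thus
no Kuznetsov lemma, boundary terms in time or moduli of continuity are needed.
\end{enumerate}
The vanishing viscosity rates of \cite{ACJ12} are deduced there from
Corollary~\ref{cor:nl}, so they follow as well. We do not address the finer
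estimates of \cite{ACJ14}, which rely on the homogeneity of the fractional
Laplacian.

\section{Auxiliary results}\label{sec:aux}

For a real number or function $p$, write $p^\xi:=\one_{p>\xi}$. If $G$ is
Lipschitz and $p,k\in\R$, then
\begin{equation}\label{eq:layer}
G(p)-G(k)=\int_\R G'(\xi)\,(p^\xi-k^\xi)\,\dif\xi,
\qquad \sgn(p-k)\,(p^\xi-k^\xi)=|p^\xi-k^\xi|.
\end{equation}
In particular,
\begin{equation}\label{eq:layer2}
q_f(p,k)=\int_\R f'(\xi)\,|p^\xi-k^\xi|\,\dif\xi,\qquad
|A(p)-A(k)|=\int_\R A'(\xi)\,|p^\xi-k^\xi|\,\dif\xi.
\end{equation}
In this section $u\in L^1\cap BV(\R^d)$ and $v\in L^1(\R^d)$ do not depend on
time. By \eqref{eq:layer} and the coarea formula \cite[Theorem~3.40]{AFP00},
\begin{equation}\label{eq:coarea}
\int_\R\|u^\xi(\cdot+z)-u^\xi\|_1\,\dif\xi=\|u(\cdot+z)-u\|_1,
\qquad \int_\R|u^\xi|_{BV}\,\dif\xi=|u|_{BV}.
\end{equation}

Fix $0\le\rho\in C_c^\infty(\R^d)$ with $\int\rho=1$, and define
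\begin{equation}\label{eq:W}
W_\xi(h):=\iint|u^\xi(x)-v^\xi(y)|\,\rho(x-y-h)\,\dif x\,\dif y,
\qquad h\in\R^d.
\end{equation}
For $\xi\ne0$ this function is finite and smooth, because
$u^\xi-\one_{\xi<0}$ and $v^\xi-\one_{\xi<0}$ are integrable. Differentiating
and changing variables, we have
\begin{align}
DW_\xi(0)&=-\iint|u^\xi(x)-v^\xi(y)|\,D\rho(x-y)\,\dif x\,\dif y,\label{eq:DW}\\
W_\xi(z-z')&=\iint|u^\xi(x+z)-v^\xi(y+z')|\,\rho(x-y)\,\dif x\,\dif y.
\label{eq:shift}
\end{align}

\begin{lemma}\label{lem:W}
For a.e.\ $\xi$ and all $z\in\R^d$,
\begin{gather*}
|W_\xi(z)-W_\xi(0)|\le\|u^\xi(\cdot+z)-u^\xi\|_1,\qquad
|DW_\xi(0)|\le|u^\xi|_{BV},\\
|W_\xi(z)-W_\xi(0)-z\cdot DW_\xi(0)|
\le\tfrac12\,|z|\,\|z\cdot D\rho\|_1\,|u^\xi|_{BV}.
\end{gather*}
\end{lemma}

\begin{proof}
We have $W_\xi(h)=\int E(h+h')\rho(h')\,\dif h'$ with
$E(h):=\|u^\xi(\cdot+h)-v^\xi\|_1$. By the triangle inequality,
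\[
|E(h+z)-E(h)|\le\|u^\xi(\cdot+z)-u^\xi\|_1\le|z|\,|u^\xi|_{BV}.
\]
This gives the first two bounds, and $|DE|\le|u^\xi|_{BV}$ a.e. The third
follows from Taylor's formula, since
$D^2W_\xi(h)z\cdot z=-\int(z\cdot DE)(h+h')\,(z\cdot D\rho)(h')\,\dif h'$.
\end{proof}

The second lemma is the coupling. Its three terms correspond to a joint jump,
a jump of $p$ alone, and a jump of $k$ alone.

\begin{lemma}\label{lem:coupling}
Let $m,n\ge0$ and $p,p',k,k'\in\R$. If $|S|\le1$ and $S(p-k)=|p-k|$, then
\begin{align*}
S\big\{m(p'-p)-n(k'-k)\big\}\le{}&(m\wedge n)\big(|p'-k'|-|p-k|\big)\\
&+(m-n)^+\big(|p'-k|-|p-k|\big)\\
&+(m-n)^-\big(|p-k'|-|p-k|\big).
\end{align*}
\end{lemma}

\begin{proof}
If the absolute values on the right are replaced by parentheses, the result is
the expression in braces. Multiply this identity by $S$, and use
$S(p-k)=|p-k|$ and $Sw\le|w|$ for $w\in\R$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

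\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof-main}
We abbreviate $u=u(x,t)$ and $v=v(y,s)$. With $\rho$ as above, the function
\[
F(t,s):=\iint|u-v|\,\rho(x-y)\,\dif x\,\dif y
\]
is continuous on $[0,T]^2$. Let $W_\xi$ be the function \eqref{eq:W} built from
$u(\cdot,t)$ and $v(\cdot,s)$, and let $0<\eta<r\wedge1$. Fubini's theorem
applies throughout, because $u,v\in C([0,T];L^1)$, $\rho$ is a test function,
and L\'evy measures are finite on $\{|z|>\eta\}$.

\medskip
\noindent\textbf{1.} \emph{Doubling the variables.}
Let $0\le\zeta\in C_c^\infty((0,T)^2)$. Use the test function
$\zeta(t,s)\rho(x-y)$ in the entropy inequality for $u$ with $k=v(y,s)$, and in
the one for $v$ with $k=u(x,t)$. Integrate each over the two remaining
variables and add. As $\zeta$ is arbitrary, we get
\begin{equation}\label{eq:doubled}
(\partial_t+\partial_s)F\le I_1+I_2+I_3\qquad\text{in }\mathcal D'((0,T)^2),
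\end{equation}
where, with $\dif x\,\dif y$ understood,
\begin{align*}
I_1&:=\iint\Big((q_f-q_g)(u,v)+b_\eta^{\mu^*}|A(u)-A(v)|
-b_\eta^{\nu^*}|B(u)-B(v)|\Big)\cdot D\rho(x-y),\\
I_2&:=\iint\Big(|A(u)-A(v)|\,\Levy_\eta^{\mu^*}[\rho](x-y)
+|B(u)-B(v)|\,\Levy_\eta^{\nu}[\rho](x-y)\Big),\\
I_3&:=\iint\sgn(u-v)\Big(\Levy^{\mu,\eta}[A(u)](x)
-\Levy^{\nu,\eta}[B(v)](y)\Big)\rho(x-y).
\end{align*}
Taylor's formula gives
$\|\Levy_\eta^\nu[\rho]\|_1\le\frac12\|D^2\rho\|_1\int_{|z|\le\eta}|z|^2\dif\nu$,
and likewise for $\mu^*$. Since $A(u)$, $A(v)$, $B(u)$ and $B(v)$ are bounded
in $L^1(\R^d)$, it follows that $I_2\to0$ as $\eta\to0$, uniformly in $(t,s)$.
By \eqref{eq:layer2} and \eqref{eq:DW},
\begin{equation}\label{eq:I1}
I_1=-\int_\R\Big(f'(\xi)-g'(\xi)+\int_{\eta<|z|\le1}z\,\dif\sigma_\xi(z)\Big)
\cdot DW_\xi(0)\,\dif\xi.
\end{equation}

\medskip
\noindent\textbf{2.} \emph{Coupling the jumps.}
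Put $\lambda:=\mu+\nu$, $m:=A'(\xi)\frac{\dif\mu}{\dif\lambda}(z)$ and
$n:=B'(\xi)\frac{\dif\nu}{\dif\lambda}(z)$. Then $m,n\ge0$ and
$\sigma_\xi^\pm=(m-n)^\pm\lambda$. By \eqref{eq:layer}, $I_3$ is the integral of
\[
\sgn(u-v)\Big\{m\big(u^\xi(x+z)-u^\xi(x)\big)
-n\big(v^\xi(y+z)-v^\xi(y)\big)\Big\}
\]
against $\rho(x-y)\one_{|z|>\eta}\,\dif x\,\dif y\,\dif\lambda(z)\,\dif\xi$.
By the second identity in \eqref{eq:layer}, Lemma~\ref{lem:coupling} applies
with $S=\sgn(u-v)$, $p=u^\xi(x)$ and $k=v^\xi(y)$. Now integrate in $(x,y)$. By
\eqref{eq:shift}, the three differences in the lemma become $0$,
$W_\xi(z)-W_\xi(0)$ and $W_\xi(-z)-W_\xi(0)$. Hence
\begin{equation}\label{eq:I3}
I_3\le\int_\R\sum_\pm\int_{|z|>\eta}\big(W_\xi(\pm z)-W_\xi(0)\big)\,
\dif\sigma_\xi^\pm(z)\,\dif\xi.
\end{equation}

\medskip
\noindent\textbf{3.} \emph{Taylor expansion.}
Let $R_\xi(z):=W_\xi(z)-W_\xi(0)-z\cdot DW_\xi(0)\one_{|z|\le r}$. Add
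\eqref{eq:I1} and \eqref{eq:I3}, and collect the multiples of $DW_\xi(0)$ using
$\sigma_\xi^+-\sigma_\xi^-=\sigma_\xi$:
\[
I_1+I_3\le\int_\R\Big\{-\beta_r(\xi)\cdot DW_\xi(0)
+\sum_\pm\int_{|z|>\eta}R_\xi(\pm z)\,\dif\sigma_\xi^\pm(z)\Big\}\,\dif\xi.
\]
By Lemma~\ref{lem:W}, $|DW_\xi(0)|\le|u^\xi|_{BV}$ and
\[
|R_\xi(\pm z)|\le
\begin{cases}
\frac12\|D\rho\|_1\,|z|^2\,|u^\xi|_{BV}&\text{if }|z|\le r,\\[2pt]
\|u^\xi(\cdot+z)-u^\xi\|_1&\text{if }|z|>r.
\end{cases}
\]
We insert these bounds, use $\sigma_\xi^++\sigma_\xi^-\le\Lambda$, and integrate
in $\xi$ by \eqref{eq:coarea} and \eqref{eq:apriori}. With
$M:=\int_{|z|\le r}|z|^2\,\dif\Lambda$, this yields
\[
I_1+I_3\le K:=|u_0|_{BV}\Big(\|\beta_r\|_\infty+\frac M2\|D\rho\|_1\Big)
+\int_{|z|>r}\|u_0(\cdot+z)-u_0\|_1\,\dif\Lambda(z).
\]
The constant $K$ does not depend on $t$, $s$ or $\eta$. Letting $\eta\to0$ in
\eqref{eq:doubled}, we obtain $(\partial_t+\partial_s)F\le K$ in
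$\mathcal D'((0,T)^2)$.

\medskip
\noindent\textbf{4.} \emph{Conclusion.}
Mollify $F$ and integrate along the diagonal. Since $F$ is continuous on
$[0,T]^2$, we find $F(t,t)\le F(0,0)+KT$ for all $t\in[0,T]$. Moreover,
\begin{equation}\label{eq:unsmooth}
\begin{split}
\big|F(t,t)-\|u(t)-v(t)\|_1\big|
&\le\int\|u(\cdot+h,t)-u(\cdot,t)\|_1\,\rho(h)\,\dif h\\
&\le|u_0|_{BV}\int|h|\,\rho(h)\,\dif h.
\end{split}
\end{equation}
Using this at times $0$ and $t$, we get \eqref{eq:main} with the square root
replaced by
\begin{equation}\label{eq:kernel}
2\int|h|\,\rho(h)\,\dif h+\frac{TM}2\,\|D\rho\|_1.
\end{equation}
Let $\rho$ run through mollifications of the uniform probability density on the
ball of radius $\epsilon$. Then $\|D\rho\|_1\le d/\epsilon$, the ratio of
surface area to volume, and $\int|h|\rho\to\epsilon d/(d+1)$. The proof is
finished by observing that
\[
\inf_{\epsilon>0}\Big(\frac{2\epsilon d}{d+1}+\frac{TMd}{2\epsilon}\Big)
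=\sqrt{c_d\,TM}.
\]
\qed

\begin{remark}
Steps 1 and 2 do not use \eqref{eq:apriori}. When the two equations coincide
they give $I_1=0$ and $I_3\le0$, so $F(t,t)\le F(0,0)$. Letting $\rho$ tend to
the Dirac mass, we recover the $L^1$-contraction in Theorem~\ref{th:wp}.
\end{remark}

\subsection{Proofs of Corollaries~\ref{cor:nl} and~\ref{cor:levy}}
If $\mu=\nu$, then $\sigma_\xi=(A'-B')(\xi)\,\mu$, and we take
$\Lambda=\|A'-B'\|_\infty\,\mu$. If $A=B$, then
$\sigma_\xi=A'(\xi)(\mu-\nu)$, and we take
$\Lambda=\|A'\|_\infty|\mu-\nu|$. In both cases the estimate follows from
\eqref{eq:main} and
\[
|\beta_r(\xi)|\le\|f'-g'\|_\infty
+\bigg|\int_{r\wedge1<|z|\le r\vee1}z\,\dif\sigma_\xi(z)\bigg|.
\]
\qed

\subsection{Proof of Remark~\ref{rem:const}}\label{sec:const}
Take $\rho$ radial, so that $\|z\cdot D\rho\|_1=|z|\,\|\partial_1\rho\|_1$ in
Lemma~\ref{lem:W}. If $w\in BV$ and $Dw=e\,|Dw|$ with $|e|=1$, then
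$\|w(\cdot+h)-w\|_1\le\int|h\cdot e|\,\dif|Dw|$. Hence \eqref{eq:unsmooth}
holds with $|h_1|$ in place of $|h|$, and \eqref{eq:kernel} improves to
$2\int|h_1|\rho+\frac{TM}2\|\partial_1\rho\|_1$. Along smooth radial
truncations of the centered Gaussian density with covariance $\epsilon^2I$,
this tends to $\sqrt{2/\pi}\,\big(2\epsilon+\frac{TM}{2\epsilon}\big)$. The
infimum over $\epsilon>0$ is $\sqrt{8TM/\pi}$. \qed

\appendix

\section{The Kuznetsov type lemma}\label{app}

The other main statement of \cite{ACJ12}, Lemma~3.1 there, compares $u$ with an
arbitrary function. We restate it in our notation and give the classical
argument of \cite{Kuz76}, for which we claim no novelty.

Let $u$ be the entropy solution of \eqref{eq:u}, and let $v$ be any function in
$L^\infty(Q_T)\cap C([0,T];L^1)$. Write $\omega_u,\omega_v$ for their moduli of
continuity in time with values in $L^1$. Let $0<\delta<T$, let
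$0\le\theta\in C_c^\infty((-\delta,\delta))$ have integral one, and let $\rho$
be as in Section~\ref{sec:aux}. Set
$\phi_{x,t}(y,s):=\theta(t-s)\rho(x-y)$ and
$G(t,s):=\iint|v(x,t)-u(y,s)|\,\rho(x-y)\,\dif x\,\dif y$.

\begin{lemma}
For every $\eta>0$,
\begin{align*}
\|u(T)-v(T)\|_1\le{}&\|u_0-v(0)\|_1+2|u_0|_{BV}\int|h|\,\rho(h)\,\dif h
+2\big(\omega_u(\delta)\vee\omega_v(\delta)\big)\\
&+\int_{Q_T}\mathcal I_\eta\big(u,v(x,t),\phi_{x,t}\big)\,\dif x\,\dif t\\
&+\int_0^T\big(\theta(T-s)\,G(T,s)-\theta(-s)\,G(0,s)\big)\,\dif s.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:entropy}, the last two lines add up to at least $H_T-H_0$, where
\[
H_\tau:=\int_0^T\theta(t-\tau)\,G(t,\tau)\,\dif t
+\int_0^T\theta(\tau-s)\,G(\tau,s)\,\dif s.
\]
For $\tau\in\{0,T\}$ the two weights have total mass one, so
$|H_\tau-G(\tau,\tau)|\le\omega_u(\delta)\vee\omega_v(\delta)$. As in
\eqref{eq:unsmooth}, $G(\tau,\tau)$ differs from $\|u(\tau)-v(\tau)\|_1$ by at
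most $|u_0|_{BV}\int|h|\rho$. Combining these bounds at $\tau=0$ and $\tau=T$
gives the claim.
\end{proof}

\end{document}
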